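\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\rel}[1]{\mathrel{\mathsf{#1}}}
\newcommand{\po}{\rel{po}}
\newcommand{\poloc}{\rel{poloc}}
\newcommand{\rf}{\rel{rf}}
\newcommand{\rfe}{\rel{rfe}}
\newcommand{\fwd}{\rel{fwd}}
\newcommand{\co}{\rel{co}}
\newcommand{\fr}{\rel{fr}}
\newcommand{\com}{\rel{com}}
\newcommand{\hb}{\rel{hb}}
\newcommand{\cb}{\rel{cb}}
\newcommand{\addr}{\rel{addr}}
\newcommand{\data}{\rel{data}}
\newcommand{\ctrl}{\rel{ctrl}}
\newcommand{\ctrli}{\rel{ctrlisync}}
\newcommand{\rdw}{\rel{rdw}}
\newcommand{\detour}{\rel{detour}}
\newcommand{\cc}{\rel{cc}}
\newcommand{\ii}{\rel{ii}}
\newcommand{\dep}{\rel{dep}}
\newcommand{\ppo}{\rel{ppo}}
\newcommand{\fence}{\rel{fence}}
\newcommand{\sync}{\rel{sync}}
\newcommand{\prp}{\rel{prop}}
\newcommand{\rB}{\rel{B}}
\newcommand{\rS}{\rel{S}}
\newcommand{\rH}{\mathrel{\widehat{\mathsf S}}}
\newcommand{\obs}{\operatorname{obs}}
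\newcommand{\ep}{\operatorname{ep}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\mem}[1]{\mathtt{mem}[#1]}
\newcommand{\cas}[3]{\mathtt{cas}(#1,\mathit{#2},\mathit{#3})}
\newcommand{\prog}{\mathcal P}
\newcommand{\PSPACE}{\textup{PSPACE}}

\title{Parameterized Robustness against Power is PSPACE-complete, and Ackermann-complete with Atomic Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A concurrent program is robust against Power if each of its executions on this architecture has the trace of a sequentially consistent (SC) execution. Derevenetc and Meyer proved that robustness is \PSPACE-complete for programs with a given finite list of threads.

We determine the complexity of the problem when some threads may be replicated arbitrarily often and robustness is required for every number of replicas. If the replicated threads use loads, stores, and barriers, the problem is still \PSPACE-complete. If they also use atomic updates, it is decidable and Ackermann-complete. Hence, in contrast to TSO, it has no primitive recursive reduction to parameterized SC reachability.

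The upper bounds rest on a normal form in which a single memory access is out of order, and on a way of duplicating threads that preserves consistency under Power. The lower bound exploits that Power orders two loads from one address when they read different stores, even if the values are equal.
\end{abstract}

\section{Introduction}

Power multiprocessors do not implement sequential consistency (SC)~\cite{Lamport}. A thread may execute its memory accesses out of order, and a store may reach some threads long before it reaches others. Figure~\ref{fig:mp} shows the standard example. Under SC, a reader that finds the flag $y$ set also finds the message in $x$. Under Power, it may end with $r_1=1$ and $r_2=0$.

\begin{figure}[t]
\centering
\begin{tabular}{l@{\qquad}|@{\qquad}l}
Writer & Reader\\
$a\colon \mem{x}\leftarrow 1$ & $c\colon r_1\leftarrow\mem{y}$\\
$b\colon \mem{y}\leftarrow 1$ & $d\colon r_2\leftarrow\mem{x}$
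\end{tabular}
\caption{Message passing~\cite{Sarkar}. Both addresses initially hold $0$.}
\label{fig:mp}
\end{figure}

A program without such effects is called \emph{robust}, and it can be verified as if it ran under SC. Derevenetc and Meyer~\cite{DM} showed that robustness against Power is \PSPACE-complete. Their algorithm needs to know the number of threads: it cuts a computation into a number of parts that grows with the threads, and keeps a copy of the memory for each thread and part. The author of a library does not know this number. The relevant question is then \emph{parameterized robustness}: given some fixed threads and some threads that may be replicated, is the program robust for every number of replicas? To the best of our knowledge, this problem was not known to be decidable for Power.

We prove that it is decidable and determine its complexity.
\begin{itemize}
\item If the replicated threads contain no atomic updates, parameterized robustness is \PSPACE-complete (Theorem~\ref{thm:pspace}). All threads may use barriers, and the fixed threads may use atomic updates. Exponentially many replicas suffice to expose a violation, and may be needed.
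\item In general, parameterized robustness is Ackermann-complete (Theorem~\ref{thm:ack}). The number of replicas needed has no primitive recursive bound.
\end{itemize}
We work with the axiomatic Power model of Alglave, Maranget, and Tautschnig~\cite{AMT}. We also prove the first result for the operational model of~\cite{DM}, so that it contains the theorem of that paper as the case without replicated threads.

The proof has four steps. We show that every non-robust program has a violation that is an SC interleaving except for one access. We recognize these violations by a monitor with a finite state per thread, which reduces the problem to coverability in Petri nets with transfers. Without atomic updates, we then replace all but polynomially many replicas by a pool of repeatable stores. For the lower bound, we simulate counters with resets, using one replica for each unit of a counter.

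\paragraph{Related work}
The characterization of SC by acyclicity is due to Shasha and Snir~\cite{SS}. Bouajjani et al.~\cite{BDM} reduced robustness against TSO to SC reachability. This shows the parameterized problem for TSO decidable by Petri net coverability; they also proved it EXPSPACE-hard. Derevenetc et al.~\cite{DMS} extended the reduction to other store-atomic models. They showed that one delayed store suffices in the absence of lightweight fences, and noted that this fails for Power. Our normal form is related but different: the displaced access may be a load, and it may be moved in either direction. Its proof starts from the cancellation argument of~\cite{DM}.

For a given list of threads, robustness is in \PSPACE{} for release/acquire~\cite{LM} and, by a recent theorem of Kobus Conrado et al.~\cite{KSAP}, for all prefix-closed models definable in Kleene algebra with tests. That theorem does not cover Power. State reachability under Power is undecidable~\cite{AABDLM}. Reading the axioms of a memory model as a regular language, as we do, is the approach of~\cite{Kater,KSAP}.

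That a store of a replica can be repeated at will is the copycat principle of Esparza et al.~\cite{EGM}. Related arguments decide parameterized reachability under TSO~\cite{AAR} and release/acquire~\cite{GKM}. The usual copycat can make a Power trace inconsistent, and Section~\ref{sec:few} develops a substitute. The feature of Power behind our lower bound is documented by the tests RSW and RDW of Sarkar et al.~\cite{Sarkar}. We reduce from a problem shown hard by Schnoebelen~\cite{Schnoebelen}.

\section{Programming Model}

We extend the language of~\cite{DM} by barriers and atomic updates. Values and addresses come from a finite domain $D\ni 0$ that is listed in the input. Expressions are built from constants, registers, and functions given by tables. Registers and memory initially hold $0$. A \emph{thread} is a finite automaton whose transitions, the \emph{instructions}, are loads, stores, assignments, conditions, and barriers:
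\begin{gather*}
r\leftarrow\mem{e},\qquad \mem{e}\leftarrow e',\qquad r\leftarrow e,\qquad \mathtt{assume}(e),\\
\mathtt{sync},\qquad\mathtt{lwsync},\qquad\mathtt{isync}.
\end{gather*}
Some paths $r\leftarrow\mem{e};\ \mathtt{assume}(e_1);\ \mem{e}\leftarrow e_2$ may be marked as \emph{atomic updates}. Here $r$ occurs in $e_1$ but not in $e$, and no other instruction enters the two inner states. This models a load-reserve, a branch, and a successful store-conditional. Failure is modeled by further instructions leaving the inner states.

A \emph{parameterized program} $\prog$ is a finite list of threads, each declared \emph{fixed} or \emph{replicated}. Its \emph{instance} $\prog(n)$ consists of the fixed threads and $n$ \emph{replicas} of each replicated thread.

A \emph{run} of a thread is a finite path from the initial state, with a value for each load, along which all conditions are non-zero. Its loads and stores are called \emph{accesses}. We disregard instructions after the last access. A \emph{trace} of an instance consists of a possibly empty run of each thread, an initial store for each address, and two relations. The \emph{coherence order} $\co$ totally orders the stores to each address, starting with the initial one. The relation $\rf$ leads to each load from its \emph{source}, a store with the same address and value. We require that the store of an atomic update is the immediate $\co$-successor of the source of its load.

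We write $;$ for composition and ${}^?$ for reflexive closure. By $[R]$ and $[W]$ we denote the identity on loads and on stores. The \emph{program order} $\po$ is the strict order of the accesses in each run, and $\poloc$ is its restriction to equal addresses. Let ${\fr}:={\rf^{-1}};{\co}$ and ${\com}:={\rf}\cup{\co}\cup{\fr}$. For a load $a$, let $\obs(a)$ be its source. For a store $a$, let $\obs(a):=a$.

\subsection{Power Semantics}

An expression in a run \emph{depends} on a load $a$ if it mentions a register that was last written by $a$, or by an assignment whose right-hand side depends on $a$. We write $a\addr b$ if the address of $b$ depends on $a$, and $a\data b$ if $b$ is a store whose value depends on $a$. We write $a\ctrl b$ if a condition depending on $a$ precedes $b$, and $a\ctrli b$ if moreover an \texttt{isync} lies between this condition and $b$.

The relation $\sync$ contains the $\po$-pairs separated by a \texttt{sync}. The relation $\fence$ contains $\sync$, and those $\po$-pairs separated by an \texttt{lwsync} that do not lead from a store to a load. The \texttt{sync} instructions cut a run into \emph{segments}. A load is \emph{forwarded} if its source precedes it in the same segment. Let $\fwd$ be the part of $\rf$ that leads to forwarded loads, and let ${\rfe}:={\rf}\setminus{\fwd}$.

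Consider $a\poloc b$ in one segment, where $b$ is a non-forwarded load and $\obs(a)\neq\obs(b)$. We write $a\rdw b$ if $a$ is a load, and $a\detour b$ if $a$ is a store. Define
\begin{align*}
{\cc}&:={\addr}\cup{\data}\cup{\ctrl}\cup{\poloc},\qquad {\dep}:={\cc}\cup({\addr};{\po}),\\
{\ii}&:={\addr}\cup{\data}\cup{\fwd}\cup{\rdw}\cup({\dep^*};({\ctrli}\cup{\detour})),\\
{\ppo}&:=([R];{\dep^+};[W])\cup([R];{\ii^+};[R]),\\
{\cb}&:={\ppo}\cup{\fence}\cup{\rfe},\\
{\rB}&:={\rfe^?};{\fence};{\cb^*},\qquad
{\rS}:={\rfe^?};({\fence};{\cb^*})^?;{\sync};{\cb^*},\\
{\prp}&:=([W];{\rB};[W])\cup(({\co}\cup{\fr})^?;{\rS}).
\end{align*}
Note that ${\ppo}\subseteq{\dep^+}$ and ${\rS}\subseteq{\rB}\subseteq{\cb^+}$. A trace is \emph{consistent} if the following hold:
\begin{description}
\item[COH] If $a\poloc b$, then $\obs(a)\co^?\obs(b)$, and $\obs(a)\neq b$.
\item[CAUS] The relation $\cb$ is acyclic.
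\item[OBS] The relation ${\fr};{\rB}$ is irreflexive.
\item[PROP] The relation ${\co}\cup{\prp}$ is acyclic.
\end{description}
Axiom COH is the usual reformulation of the acyclicity of ${\poloc}\cup{\com}$.

The presentation in~\cite{AMT} differs in four points. There, $\ppo$ is given by paths between initiation and commit nodes of accesses. The relations $\fwd$, $\rfe$, $\rdw$, $\detour$ refer to threads instead of segments. The second part of $\prp$ is ${\com^*};{\rB^*};{\sync};{\cb^*}$ (a form close to ours is used in~\cite{RC11}). Finally, OBS is replaced by the irreflexivity of $\mathsf{fre};{\prp};{\cb^*}$, where $\mathsf{fre}$ is the part of $\fr$ between different threads.

\begin{lemma}
Both presentations define the same consistent traces.
\end{lemma}
\begin{proof}
Assume COH. In~\cite{AMT}, each initiation precedes its commit, initiations are ordered by ${\addr}\cup{\data}\cup{\fwd}\cup{\rdw}$, commits precede initiations along ${\ctrli}\cup{\detour}$, and commits are ordered by $\dep$. As $\dep$ contains the other two relations, paths from initiation to commit give $\dep^+$. Paths between initiations give $\ii^+$. This is our formula for $\ppo$. Passing from threads to segments affects only pairs in $\sync$, so it changes neither $\cb$ nor $\rB$.

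We have ${\com^*}=({\co}\cup{\fr})^?;{\rf^?}$ and ${\rB^*}={\rB^?}$. For the equality of the two versions of $\prp$, it remains to consider $u\fwd a$ followed by a walk in ${\rB^?};{\sync};{\cb^*}$. If the walk has no $\rfe$-edge before the $\sync$-edge, then $u$ is $\sync$-related to the target of that edge. Otherwise $u\fence g$ for the origin $g$ of the first $\rfe$-edge. In both cases we obtain an $\rS$-walk from $u$.

Finally, $\mathsf{fre};{\prp};{\cb^*}\subseteq{\fr};{\rB}$. Conversely, let $a\fr u\rB a$. The $\rB$-walk visits a store after its first $\fence$-edge, since otherwise it would stay in one thread from there on and violate COH. So $u\prp g\cb^* a$ for a store $g$. If $a$ and $u$ are in different threads, this violates the axiom of~\cite{AMT}. If not, then $a\ppo u$, and hence $u\prp u$.
\qed
\end{proof}

\begin{example}\label{ex:rsw}
Let $a\addr b\poloc c\addr d$ be the only accesses of a barrier-free run without further dependencies, all of them loads. If $b$ and $c$ have different sources, then $b\rdw c$ and $a\ppo d$. If they have the same source, $a$ and $d$ are unordered. The values read play no role.
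\end{example}

\subsection{Operational Semantics}

The model of~\cite{DM} is an automaton for programs without barriers and atomic updates. We recall its rules. Instructions are fetched in program order. A load with a known address is \emph{satisfied} from the last store to this address propagated to its thread. Alternatively, it is satisfied \emph{early} from the latest preceding store of the thread to this address. That store must be uncommitted, and its value, its address, and the addresses of the stores in between must be known. An instruction \emph{commits} after the instructions it depends on and all earlier conditions. An access also waits until all earlier addresses are known and all earlier accesses to its address are committed, and a load waits until it is satisfied. A committed store is propagated at once to its own thread, and possibly later to others. The stores to one address reach each thread in coherence order. In the end, everything is committed and COH holds for all loads $b$.

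This model fits our definitions with a different $\ppo$:
\begin{align*}
{\ii_\circ}&:={\addr}\cup{\data}\cup{\fwd}\cup{\rdw}\cup({\cc^*};{\detour}),\\
{\ppo_\circ}&:=[R];({\cc^+}\cup({\ii_\circ^*};{\addr};{\po}));[W].
\end{align*}

\begin{lemma}\label{lem:op}
The traces of the automaton of~\cite{DM} are the traces that are consistent with $\ppo_\circ$ in place of $\ppo$.
\end{lemma}
\begin{proof}
Without barriers, OBS and PROP are trivial. Take a computation of the automaton. COH holds for stores $b$ too, since $\obs(a)$ reaches the thread before $b$ does. Let $c(e)$ be the time at which $e$ commits. Let $s(e)\le c(e)$ be the time at which the load $e$ is satisfied, or at which address and value of the store $e$ have become known. By the rules, $c$ increases along $\cc$, and $s$ does not decrease along $\addr$, $\data$, $\fwd$. Since stores arrive in coherence order, $s$ increases along $\rdw$, and $a\detour b$ implies $c(a)<s(b)$. For $(a,b)\in{\addr};{\po}$ we have $s(a)<c(b)$. Thus $a\ppo_\circ g$ implies $s(a)<c(g)$. As $g\rfe b$ implies $c(g)<s(b)$, CAUS follows.

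Conversely, take a consistent trace and form a graph on nodes $s(e)$, $c(e)$. It has the edges $s(e)\to c(e)$, edges $s\to s$ for ${\addr}\cup{\data}\cup{\fwd}\cup{\rdw}$ and for ${\addr};{\po}$, edges $c\to c$ for $\cc$, and edges $c\to s$ for ${\detour}\cup{\rfe}$. Consider an $\rfe$-free path from $s(a)$ to $c(g)$, for a load $a$ and a store $g$. If it has an $({\addr};{\po})$-edge, the first such edge shows $(a,g)\in{\ii_\circ^*};{\addr};{\po}$. Otherwise $a\cc^+g$. Every cycle needs an $\rfe$-edge, so the graph is acyclic by CAUS.

Fetch all instructions, then satisfy and commit the accesses in a topological order. Commit assignments and conditions as soon as possible. Propagate a store to another thread just before the first time this thread reads it. The edges guarantee that all addresses and values are known in time and that all commits are enabled. If $a\poloc b$ and $\obs(a)\ne\obs(b)$, then the $\cc$-, $\rdw$-, and $\detour$-edges ensure that $\obs(b)$ reaches the thread only after the load $a$ is satisfied or the store $a$ is committed. So stores arrive in coherence order and each load obtains its source, early if the source is not yet committed.
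\qed
\end{proof}

Sections~\ref{sec:rob}--\ref{sec:few} treat both models at once. In both we have
\begin{equation}\label{eq:ppo}
[R];({\data}\cup{\fwd})^+;[W]\ \subseteq\ {\ppo}\ \subseteq\ [R];{\po}.
\end{equation}

\section{Robustness}\label{sec:rob}

An \emph{SC computation} interleaves runs on a single memory, such that no store to the address of an atomic update falls between its load and its store. The \emph{happens-before relation} of a trace is ${\hb}:={\po}\cup{\com}$.

\begin{lemma}[\cite{SS}]
A trace stems from an SC computation iff $\hb$ is acyclic.
\end{lemma}

Accordingly, an instance is \emph{robust} if it has no consistent trace with cyclic $\hb$. The \emph{parameterized robustness problem} asks, given $\prog$, whether $\prog(n)$ is robust for all $n$. Since runs may be empty, robustness of $\prog(n+1)$ implies that of $\prog(n)$.

It is convenient to leave some values open. In a \emph{partial trace}, each load returns the value of its source or $\bot$. A function returns $\bot$ iff one of its arguments is $\bot$. Stores may write $\bot$, but no address or condition may evaluate to $\bot$. The axioms do not mention values and so apply to partial traces.

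\begin{lemma}\label{lem:fill}
A consistent partial trace can be completed to a trace with the same relations.
\end{lemma}
\begin{proof}
A cycle in ${\data}\cup{\rf}$ would contain an $\rfe$-edge, and by~\eqref{eq:ppo} it would yield a $\cb$-cycle. So we can compute all values in a topological order of ${\data}\cup{\rf}$. Defined values depend only on defined values and do not change. This includes all addresses and conditions.
\qed
\end{proof}

\section{Normal-Form Computations}

A \emph{normal-form computation} is like an SC computation, except that one access $p$, the \emph{pivot}, takes two steps. It is \emph{issued} when its thread passes the instruction and \emph{performed} when it acts on the memory. The two steps may come in either order. All other accesses are issued and performed at once. We require:
\begin{description}
\item[NF-A] Between the two steps, the thread of $p$ does not access the address of $p$.
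\item[NF-B] If $p$ is a load, it returns $\bot$, and no address or condition evaluates to $\bot$.
\item[NF-C] If $p$ is a store, it is the last access of its thread and no load reads it.
\end{description}
The order $\prec$ in which accesses are performed determines $\co$ and $\rf$, and atomicity refers to this order. We thus obtain a partial trace. The order $\prec$ contains $\com$, $\poloc$, and all $\po$-pairs not involving $p$. So COH holds, and every $\hb$-cycle passes through $p$. The computation is a \emph{witness} if its partial trace is consistent and $\hb$ is cyclic. This section proves:

\begin{theorem}\label{thm:nf}
An instance is robust iff it has no witness.
\end{theorem}

The main step gives one load an older source without losing consistency.

\begin{lemma}\label{lem:redirect}
Consider a consistent trace in which every non-empty run ends with a store. Let $w$ be one of these last stores such that $w\cb^+l$ holds for no last store $l$. Let $r$ be a load that reads $w$ and is the first such load in its thread.
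\begin{enumerate}
\item[(a)] No address or condition depends on a load $c$ with $(r,c)\in({\data};{\rf})^*$.
\item[(b)] There is a store $u\co w$ such that letting $r$ read $u$, and recomputing the values, gives a consistent trace.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $w$ is last in its thread, all its readers are non-forwarded. For~(a), let $c_0$ be the target of the last $\rfe$-edge on the path from $w$ via $r$ to $c$. Then $w\cb^+c_0$ by~\eqref{eq:ppo}, and $(c_0,c)\in({\data};{\fwd})^*$. If an address or a condition depended on $c$, then in either model $c_0$ would be $\ppo$-related to the last store of its thread. This contradicts the choice of $w$.

By~(a), $r$ is not the load of a completed atomic update, and letting it return $\bot$ gives a partial trace. By Lemma~\ref{lem:fill}, it suffices to find $u$ for which the axioms hold. We will have $u\co w$ and $\obs(a)\co^?u$ for all $a\poloc r$, which ensures COH. Primes denote the relations after the change. There are three sources of new edges:
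\begin{itemize}
\item $\fr$ gains the edges $(r,v)$ with $u\co v\co^?w$;
\item $\rfe$ may gain the edge $(u,r)$;
\item $\ii$ and $\ii_\circ$ may gain $\rdw$-edges from $r$ to later readers of $w$.
\end{itemize}
No $\ii$- or $\ii_\circ$-edge into $r$ is new. Indeed, every earlier access to the same address in the segment of $r$ was already related to $r$ by $\rdw$ or $\detour$.

\smallskip\noindent\emph{Operational model.}
Let $u:=\obs(a)$ for the last $a\poloc r$, or let $u$ be initial if there is no such $a$. A new $\ppo_\circ$-pair would use a new edge $r\rdw'b$ followed by ${\ii_\circ^*};{\addr};{\po}$. Then $w\rfe b\ppo_\circ l$ for a last store $l$, which is excluded. If the new edge $u\rfe'r$ lies on a cycle, then $u$ is not initial, so $u\rfe a\rdw r$. The cycle continues with some $r\ppo_\circ g$, and we can replace the two edges by $u\rfe a\ppo_\circ g$. So CAUS is preserved.

\smallskip\noindent\emph{Axiomatic model.}
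By the choice of $w$, no $\fence$-edge starts in $w$ or in a reader of $w$. For the same reason, $\dep$-paths from $r$ consist of $\data$- and $\poloc$-edges only.

We first enlarge $\cb$ in the original trace by the set $N$ of all pairs $(r,b)$ where $b$ is a load and $r\dep^+b$. We claim that CAUS, OBS, and PROP still hold. Otherwise, take a violating closed walk with the fewest $N$-edges, and one such edge $(r,b)$. Subsequent $\ppo$-edges to loads can be absorbed into it, and no $\fence$-edge starts in $b$. If the next edge is $b\ppo g$ for a store $g$, replace both edges by $r\ppo g$. Otherwise the next edge is some $b\fr v$. If the $\dep$-path from $r$ to $b$ has no store, then $r\poloc b$, and we replace both edges by $r\fr v$. If $g$ is the last store on this path, then $g\poloc b$, and we replace them by $r\ppo g\co v$. Each time we obtain a violation with fewer $N$-edges; in the last case, a violation of OBS becomes one of PROP. This proves the claim. From now on, $\cb$, $\rB$, $\rS$, and $\prp$ denote the enlarged relations. Then ${\ppo'}\subseteq{\ppo}\cup({\ppo^?};N)\subseteq{\cb^+}$.

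Let ${\rH}:={\rS}\cup({\rS};({\co}\cup{\prp})^*;({\co}\cup{\fr})^?;{\rS})$. Since ${\rB};{\rS}\subseteq{\rS}$, we have
\begin{equation}\label{eq:hat}
{\rB^?};{\rH};{\cb^*}\subseteq{\rH}
\qquad\text{and}\qquad
({\co}\cup{\fr})^?;{\rH}\subseteq({\co}\cup{\prp})^+.
\end{equation}
Call a store $v$ to the address of $r$ \emph{forced} if it is initial, or $v=\obs(a)$ for some $a\poloc r$, or $v\rB r$, or $v\rH r$. Every forced store is $\co$-before $w$. In the first two cases, this follows from COH and the choice of $r$. In the other two, $w\co v$ would give $r\fr v$ and violate OBS or PROP, and $v\ne w$ because no $\rB$-walk starts in $w$. Let $u$ be the $\co$-greatest forced store.

Suppose the edge $u\rfe'r$ is present. If $u$ is initial, the edge lies on no closed walk and can be ignored. Otherwise it belongs to ${\cb^+}\cup{\rH}$. This is clear unless $u=\obs(a)$ with $a\poloc r$. In that case $u\sync r$, or $u\rfe a\sync r$, or $u\rfe a\rdw r$. By~\eqref{eq:hat}, a $\cb'$-cycle would therefore violate CAUS or PROP in the original trace. The edge $(u,r)$ cannot be the leading $\rfe$-edge of a $\rB'$-walk, because no $\fence$-edge starts in $r$. So~\eqref{eq:hat} also gives ${\rB'}\subseteq{\rB}\cup{\rH}$ and ${\rS'}\subseteq{\rH}$.

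Consequently, a violation of OBS or PROP after the change must use a new edge $r\fr'v$. For OBS we get $v\rB r$ or $v\rH r$. For PROP, follow the cycle from $v$ until one of its $\prp'$-edges ends in $r$. This gives $(v,r)\in{\rH};({\co}\cup{\prp})^*$, and hence $v\rH r$, as $r$ is a load. In both cases $v$ is forced, contradicting $u\co v$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:nf}]
A witness disproves robustness by Lemma~\ref{lem:fill}. Conversely, take a consistent trace with cyclic $\hb$ that has the fewest accesses. Subject to this, minimize the sum over all loads of the position of the source in $\co$.

If some run ends with a load, or with a store that is not read, let $p$ be this access and delete it. Otherwise, choose $w$ and $r$ as in Lemma~\ref{lem:redirect}, which is possible by CAUS. Let $p:=r$ and change its source. In both cases we get a smaller consistent trace, whose $\hb$ must be acyclic. So in the given trace, $\hb$ is acyclic on the accesses other than $p$.

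It stays acyclic when we add $p$ with its $\com$- and $\poloc$-edges. To see this, let $a\to p\to b$ be two such edges. If both are in $\poloc$, then $a\po b$. Otherwise COH gives $a\rf b$ or $\obs(a)\co\obs(b)$. Then $a$ reaches $b$ in $\com$ with at most the inner node $\obs(b)$, which is not $p$. So every cycle could bypass $p$.

Perform the accesses in a topological order of this graph. Insert the remaining instructions and the issue step of $p$ according to the runs. NF-A holds because the order contains $\poloc$. NF-B and NF-C hold by the choice of $p$ and Lemma~\ref{lem:redirect}(a).
\qed
\end{proof}

\begin{example}
For Figure~\ref{fig:mp}, a witness with pivot $d$ performs $d$, then executes $a$, $b$, $c$, and finally issues $d$. Its cycle is $d\fr a\po b\rf c\po d$.
\end{example}

\section{From Normal-Form Computations to Coverability}

We now recognize witnesses with a finite amount of information per thread. Since every cycle contains the pivot, it suffices to follow the walks that start there.

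\subsection{Checking Consistency and Cyclicity}

View a partial trace as a graph with \emph{local} edges labeled $\po$, $\ppo$, $\fence$, $\sync$, and \emph{memory} edges labeled $\rfe$, $\co$, $\fr$. Each label also records whether the target is a load or a store. The graph has a cycle iff $\hb$ has one. A closed walk is \emph{forbidden} if one of its rotations exhibits a violation of CAUS, OBS, or PROP. Such walks do not use the label $\po$. Their label sequences form a regular language that does not depend on the program. Fix a finite monoid $M$, a morphism $h$ from label sequences to $M$, and a set $F\subseteq M$ that recognize this language. The \emph{value} of a walk is the image of its labels under $h$.

Consider a normal-form computation with pivot $p$. The \emph{type} $T(e)\subseteq M$ of an access $e\ne p$ is the set of values of the walks from $p$ to $e$ that do not return to $p$. Put $T(p):=\{1\}$. Then, for $e\neq p$,
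\begin{equation}\label{eq:type}
T(e)=\bigcup\,\{\,T(a)\cdot h(\lambda)\mid a\xrightarrow{\lambda}e\,\}.
\end{equation}
Let $Z$ be the right-hand side for $e=p$. It holds the values of the non-empty walks from $p$ up to the first return to $p$. Write $Z^+$ for the set of non-empty products over $Z$. As every closed walk can be rotated to start in $p$, we obtain:

\begin{lemma}\label{lem:z}
The computation is a witness iff $Z\neq\emptyset$ and $Z^+\cap F=\emptyset$.
\end{lemma}

\subsection{Generating Witnesses}

A \emph{monitor} runs the instance and evaluates~\eqref{eq:type} along the way. Besides control states, registers, and memory, it has the following components.

\paragraph{Flags.}
Call a load \emph{repeated} if it has the same $\obs$ as the previous access of its thread to the same address. Each thread has two bits for each address $x$, initially false. The bit $\mathit{link}(x)$ is set when the thread performs an access to $x$, and cleared when anyone else performs a store to $x$. The bit $\mathit{own}(x)$ is set when the thread issues a store to $x$, and cleared when it issues a \texttt{sync} or a non-repeated load of $x$. A load is repeated iff $\mathit{link}(x)$ holds when it is performed. It is forwarded iff, in addition, $\mathit{own}(x)$ holds when it is issued. The store of an atomic update may be performed iff $\mathit{link}(x)$ holds.

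\paragraph{Local edges.}
Annotate the accesses of a run with their addresses, and the loads with the flags ``repeated'' and ``forwarded''. Whether there is a local edge $a\xrightarrow{\lambda}b$ is decided by a non-deterministic automaton of polynomial size that reads the annotated run from $a$ to $b$. For $\ppo$, it guesses the chain of basic relations in the definition. To check one of them, it remembers a constant number of bits and either an address or the register that currently carries the dependency. For $\rdw$ and $\detour$, note that $\obs$ changes along $\poloc$ exactly at the stores and the non-repeated loads.

For each state $q$ of this automaton, the thread keeps the union of $T(a)$ over its issued accesses $a$ such that the automaton, started at $a$, can now be in $q$. This table is updated with each instruction. When $e$ is issued, it yields the contribution $\In(e)$ of the local edges to~\eqref{eq:type}.

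\paragraph{Memory edges.}
For each address $x$, the monitor keeps the type $L(x)$ of the latest store to $x$. It also keeps the union $K(x)$ of the sets $T(u)\cdot h({\co})$ and $T(a)\cdot h({\fr})$ over all stores $u$ and loads $a$ performed on $x$ so far. Both are initially empty. The contribution of the memory edges to~\eqref{eq:type} is $K(x)$ for a store, $L(x)\cdot h({\rfe})$ for a non-forwarded load, and empty for a forwarded load.

\paragraph{Pivot.}
At the first step of $p$, the monitor marks its thread and guesses its instruction, address, and flags. It checks each guess in the step where the information becomes available, and it enforces NF-A to NF-C. By NF-A, the flag rules are correct for $p$ as well. A pivot store just marks its memory cell as unreadable until the next store. In both steps, the contribution to~\eqref{eq:type} is added to $Z$, and the tables are updated with $T(p)=\{1\}$. The monitor accepts if both steps have occurred and $Z$ satisfies Lemma~\ref{lem:z}.

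\medskip
By construction, we have:

\begin{lemma}\label{lem:monitor}
The monitor accepts exactly the witnesses of $\prog(n)$. Its global state and its state per thread have size polynomial in $|\prog|$, independently of $n$. A step reads and changes the global state and the state of one thread. A store to $x$ additionally clears $\mathit{link}(x)$ in all other threads.
\end{lemma}

In a \emph{Petri net with transfers}, a transition may also move all tokens from one place to another. Coverability for such nets belongs to the class \textsc{Ackermann}, also written $\mathbf F_\omega$~\cite{FFSS,SchS}. This class is closed under complement and primitive recursive reductions~\cite{Schmitz}.

\begin{lemma}\label{lem:ackupper}
Parameterized robustness is in \textsc{Ackermann}.
\end{lemma}
\begin{proof}
Take a place for each global state of the monitor, including the states of the fixed threads. Take a further place for each state of a replica, with one token per replica in that state. Replicas in the initial state may be created at any time. A step of the monitor becomes a transition, and clearing $\mathit{link}(x)$ becomes a set of transfers. The net has exponential size. By Theorem~\ref{thm:nf} and Lemma~\ref{lem:monitor}, an accepting global state is coverable iff some instance is not robust.
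\qed
\end{proof}

\section{From Many Threads to Few}\label{sec:few}

Throughout this section, \emph{the replicated threads contain no atomic updates}. Under SC, a store of a replica $t$ can then be repeated at any later time: another replica follows $t$ in lockstep and pauses before this store~\cite{EGM}. However, the follower reads the stores of $t$ where $t$ reads its own. Forwarded loads become non-forwarded, which creates $\rfe$- and $\detour$-edges and can destroy consistency. We need a follower that reads its own stores.

\subsection{Copying a Thread}

Consider an SC or normal-form computation, with its accesses ordered by $\prec$, and a replica $t$ that does not contain the pivot. The \emph{anchor} of a load $d$ of $t$ is the first store $u$ such that $u\po d\po^?e$ and $u\fwd e$ for some $e$. If there is no such store, $d$ is its own anchor. Every store is its own anchor. A load is \emph{settled} if it is forwarded or its source precedes its anchor in $\prec$.

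Take a prefix of the run of $t$ in which all loads are settled. A \emph{shadow} of this prefix is a new replica that repeats it with the same values. We insert the copy $a'$ of each access $a$ into $\prec$ immediately before the anchor of $a$. Copies with a common anchor appear in program order, except that the copy of the anchor itself comes last. The extended order defines $\co$. The copy of a forwarded load reads the copy of the source. The copy of any other load reads the original source. If there are several shadows, their blocks before a common anchor are placed one after another.

\begin{lemma}\label{lem:shadow}
Adding shadows preserves COH and atomicity. The relation $\fwd$ and the local edges in a shadow are copies of those in the prefix. The extended order contains $\co$, $\fr$, $\rfe$, and the $\ppo$- and $\fence$-edges of the shadows.
\end{lemma}
\begin{proof}
In $\co$, the copies of a store come directly before the original, which is not atomic. So atomicity is preserved. Consider the accesses $a$ of the prefix with $\obs(a)=g$. If $g$ is not a store of $t$, all their copies observe $g$. Otherwise, the copies observe $g'$ in the segment of $g$, and $g$ in later segments. This gives COH, and it preserves forwarding and equality of $\obs$ within segments. So the local edges are preserved.

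Let $a\po b$ in the prefix. Then $a'\prec b'$, unless $a$ is a store and $b$ is a load in the same segment. This is immediate if $b$ is a store or lies in a later segment. If both are loads and the anchor $u$ of $b$ precedes $a$, then $u$ is a candidate for the anchor of $a$. So the anchor of $a$ is never later than that of $b$. The exceptional pairs are neither in $\ppo$ nor in $\fence$.

A non-forwarded copy $d'$ follows its source, since $d$ is settled. All stores $\co$-after the source of $d$, copies included, follow $d$ and hence $d'$. A forwarded copy precedes its source, and therefore all $\co$-later stores. This proves the claims on $\rfe$ and $\fr$.
\qed
\end{proof}

A load need not be settled. In that case, however, one more replica already yields a violation.

\begin{lemma}\label{lem:settled}
If $\prog(n+1)$ is robust, then in every SC computation of $\prog(n)$ all loads of replicas are settled.
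\end{lemma}
\begin{proof}
Let $d$ be the first unsettled load of a replica $t$. Let $u$ be its anchor and $y$ its source, so $u\prec y$. Choose $e$ with $u\po d\po e$ and $u\fwd e$. By COH, the addresses of $d$ and $u$ differ. Cut the computation after $e$. The loads before $d$ remain settled, and $u$ is now the last store to its address.

Add a shadow of the prefix before $d$. Extend it by a copy $d'$ of $d$, inserted just before $u'$. Let $d'$ read the $\co$-greatest store to its address that precedes it in $\prec$ or in $\po$. The value read is irrelevant, since $d'$ ends the run. COH holds, and the $\fr$-edges of $d'$ respect $\prec$. If the source does not precede $d'$ in $\prec$, then it is a store of the shadow between $u'$ and $d'$, so $d'$ is forwarded. Thus $\prec$ still contains $\cb$, $\co$, and $\fr$. Moreover $d'\fr y$: the source of $d'$ precedes $u$, or it is a copy $g'$ with $g\poloc d$, in which case $g'\co g\co^?y$.

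Now swap the neighbors $u'$ and $u$ in $\prec$ and in $\co$, keeping $\rf$. COH and atomicity still hold, because the shadow does not read $u$ and $u'$ is now $\co$-last. The only edges of ${\cb}\cup{\co}\cup{\fr}$ against $\prec$ are $b\fr u'$ for the readers $b$ of $u$. A forbidden walk must use such an edge, and continue with a $\rB$-walk to $b$ or with an $\rS$-walk. No other thread reads from the shadow, so this continuation stays between $u'$ and $d'$. There it finds neither $b$ nor a \texttt{sync}. Hence the trace is consistent. It has the cycle $e\fr u'\po d'\fr y\rf d\po e$, a contradiction.
\qed
\end{proof}

\subsection{Replacing Threads by Stores}

In a normal-form computation, call a replica \emph{quiet} if it does not contain the pivot and satisfies:
\begin{description}
\item[Q-A] $T(u)\cdot h({\co})\subseteq T(u)$ for each of its stores $u$.
\item[Q-B] $T(e)\cdot h({\fr})\subseteq T(u)$ for each of its pairs $u\fwd e$.
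\end{description}
We extend normal-form computations by \emph{echoes}. An echo of a store $s$ of a quiet replica is an additional store with the same address and value, performed at any time after $s$. It belongs to no thread. It has the incoming local edges of $s$ and no outgoing local edges. Types and $Z$ are given by~\eqref{eq:type} as before. An \emph{echo witness} is such a computation with $Z\ne\emptyset$ and $Z^+\cap F=\emptyset$.

The \emph{profile} of a store $s$ consists of its address, its value, and $\In(s)$. It determines the effect of $s$, and of its echoes, on the global state of the monitor. Let
\[
k:=1+2\,|D|\,|M|+|D|\,(|D|+1)\,2^{|M|}=O(|D|^2).
\]

\begin{lemma}\label{lem:complete}
If some instance of $\prog$ has a witness, then $\prog(k)$ has an echo witness.
\end{lemma}
\begin{proof}
The sets $K(x)$ only grow, at most $|D|\,|M|$ times in total. Suppose Q-A or Q-B fails for a store $u\neq p$ to $x$. Just before $u$ we have $K(x)\subseteq T(u)$. Just before the next store to $x$, or at the end, this inclusion fails. So $K(x)$ has grown in between, and there are at most $|D|\,|M|$ such stores.

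Keep the fixed threads, the replicas that are not quiet, and the replicas with a load that enlarges some $K(x)$. For each profile, also keep the first quiet replica that performs a store with this profile. We have kept at most $k$ replicas. Delete the others, all of which are quiet. Replace each of their stores by an echo of the first store with the same profile in a quiet replica.

The deleted loads did not change the global state, and each echo has the same effect as the store it replaces. By induction on the steps, the global state and the states of the kept threads are the same as before. In particular, quietness and $Z$ are preserved.
\qed
\end{proof}

\begin{lemma}\label{lem:sound}
If $\prog(k)$ has an echo witness with $m$ echoes, then $\prog(k+m+1)$ is not robust.
\end{lemma}
\begin{proof}
Let $\tau$ be the echo witness and suppose that $\prog(k+m+1)$ is robust. We first show that the loads of quiet replicas are settled in $\tau$. To this end, turn $\tau$ into an SC computation of $\prog(k+m)$. If the pivot is a store, delete it. If it is a load, perform it when it is issued and let it return the value in memory. By NF-B and NF-C, no other address, condition, or source changes. For each echo of a store $s$ of $t$, add a replica that executes every instruction before $s$ immediately before $t$ does, and executes $s$ in place of the echo. Its other stores are overwritten at once. The loads of the quiet replicas keep their sources and anchors, in the same relative order. So they are settled by Lemma~\ref{lem:settled}.

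Now return to $\tau$. For each echo of a store $s$, add a shadow of the prefix before $s$, and make the echo the last access of this shadow. The echo follows $s$, and thus follows the rest of the shadow and all stores observed there. With Lemma~\ref{lem:shadow}, we obtain a partial trace $G$ of $\prog(k+m)$ that satisfies COH. Every edge of ${\cb}\cup{\co}\cup{\fr}$ not involving $p$ respects $\prec$. So every forbidden walk of $G$ passes through $p$.

Let $\pi$ map each copy to its original and fix the accesses of $\tau$, echoes included. It maps each edge of $G$ to an edge of $\tau$ with the same label, with two exceptions:
\begin{itemize}
\item a $\co$-edge between two stores with the same image $u$;
\item an $\fr$-edge from a copy of a load $e$ with $u\fwd e$ to a store with image $u$.
\end{itemize}
Conditions Q-A and Q-B cover exactly these cases. By induction, a non-empty walk in $G$ from $p$ to $a$ without inner visits to $p$ has its value in $T(\pi(a))$ if $a\ne p$, and in $Z$ if $a=p$. Since $Z^+\cap F=\emptyset$, the partial trace $G$ is consistent.

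Since $Z\neq\emptyset$, the graph of $\tau$ has a cycle. Replace each local edge from an access $a$ to an echo $\bar s$ of $s$ by $a\po s\co\bar s$. This gives an $\hb$-cycle in $G$. By Lemma~\ref{lem:fill}, $\prog(k+m)$ is not robust, a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:pspace}
If the replicated threads contain no atomic updates, parameterized robustness against Power is \PSPACE-complete, in the axiomatic and in the operational model. If some instance is not robust, then one with $n\le 2^{\mathrm{poly}(|\prog|)}$ is not, and exponentially many replicas can be necessary.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:nf} and Lemmas~\ref{lem:complete} and~\ref{lem:sound}, some instance is not robust iff $\prog(k)$ has an echo witness. To search for one, guess a set of replicas of $\prog(k)$ that are to be quiet, and run the monitor. Check quietness on the fly; in Q-B, the type $T(u)$ is the current $L(x)$. Record the profiles of the stores of these replicas, and allow an echo with a recorded profile at any time. This takes non-deterministic polynomial space, so Savitch's theorem gives the upper bound. A shortest accepting run has length $2^{\mathrm{poly}(|\prog|)}$, and Lemma~\ref{lem:sound} turns this into the bound on $n$.

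Hardness holds without replicas, as in~\cite{DM}. One thread simulates a linear bounded automaton in its registers and, upon acceptance, runs the writer of Figure~\ref{fig:mp}. A second thread is the reader.

For the last claim, let the writer instead begin with $2^j$ rounds, counted in $j$ registers. In each round it stores $0$ to a third address and must then load $1$ from it. A replica stores $1$ to this address once. By COH, each round needs its own replica. So $\prog(n)$ is robust iff $n<2^j$.
\qed
\end{proof}

\section{From Reset Machines to Robustness}

The transfers in Lemma~\ref{lem:ackupper} come from the bits $\mathit{link}(x)$. We show that their cost is unavoidable when replicas have atomic updates. This section uses the axiomatic model.

A \emph{reset machine} is a finite automaton with counters over $\mathbb N$, initially zero. A transition increments a counter, decrements a positive counter, or resets a counter to zero. Reachability of a target control state is Ackermann-hard~\cite{Schnoebelen}.

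Given a reset machine, we construct a program with addresses $v$, $z$, $f$, $y$, and an address $x_c$ for each counter $c$. The address $y$ takes the values $\mathit{idle}=0$, $\mathit{busy}$, $\mathit{taken}$, $\mathit{done}$, $\mathit{inc}_c$, $\mathit{dec}_c$, and $\mathit{reset}_c$. We write $x\langle r\rangle$ for an expression that evaluates to $x$ and mentions the register $r$. We abbreviate the atomic update $r\leftarrow\mem{e};\ \mathtt{assume}(r=a);\ \mem{e}\leftarrow b$ by $r\leftarrow\cas{e}{a}{b}$, omitting $r$ if it is not used later. There are three fixed threads.

\begin{description}
\item[Controller] It executes $\mem{v}\leftarrow1;\ \mathtt{sync}$ and then follows the machine. To increment $c$, it executes $\cas{y}{idle}{inc_c};\ \cas{y}{done}{idle}$. A decrement is the same with $\mathit{dec}_c$. To reset $c$, it executes $\cas{y}{reset_c}{idle}$. In the target state, it executes $\mem{f}\leftarrow1$ and stops.
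\item[Clock] It repeatedly chooses a counter $c$ and executes the \emph{round}
\[
\mem{y}\leftarrow\mathit{busy};\ \mathtt{lwsync};\ \mem{x_c}\leftarrow0;\ \mathtt{lwsync};\ \mem{y}\leftarrow\mathit{reset}_c.
\]
\item[Observer] It executes
\[
\mem{z}\leftarrow1;\ \mathtt{sync};\ r\leftarrow\mem{f};\ \mathtt{assume}(r=1);\ r'\leftarrow\mem{v}.
\]
\end{description}
For each counter $c$ there is a replicated thread, the \emph{token}:
\[
\begin{array}{ll@{\qquad}ll}
1\colon& r_1\leftarrow\cas{y}{inc_c}{taken} & 4\colon& r_4\leftarrow\cas{y}{dec_c}{taken}\\
2\colon& r_2\leftarrow\mem{x_c\langle r_1\rangle} & 5\colon& r_5\leftarrow\mem{x_c\langle r_4\rangle}\\
3\colon& r_3\leftarrow\cas{y\langle r_2\rangle}{taken}{done} & 6\colon& r_6\leftarrow\mem{x_c}\\
&& 7\colon& r_7\leftarrow\mem{z\langle r_6\rangle};\ \mathtt{assume}(r_7=0)\\
&& 8\colon& r_8\leftarrow\cas{y\langle r_6\rangle}{taken}{done}
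\end{array}
\]
Let $\ell_i$ be the load of a token in line $i$. Let $s_v$ and $s_z$ be the non-initial stores to $v$ and $z$, and let $o$ be the observer's load of $v$.

A token serves one increment and later one decrement. The only possible violation will be that $o$ misses $s_v$. As in Example~\ref{ex:rsw}, this will require that $\ell_2$ and $\ell_6$ have the same source in every token that serves a decrement. So no token outlives a reset of its counter.

Fix a consistent trace. Let $b_j$, $w_j$, $e_j$ be the three stores of the $j$th round of the clock, and let $e_0$ be the initial store to $y$. The \emph{epoch} $\ep(a)$ of an access $a$ to $y$ is the number of stores $b_j$ with $b_j\co^?\obs(a)$. Put $\ep(w_j):=j$. For a load $\ell$ of $x_c$, let $\rho(\ell):=j$ if it reads $w_j$, and $\rho(\ell):=0$ if it reads the initial store. Let $\ep(\ell)$ be the maximum of $\rho(\ell)$ and the epoch of the preceding update in line 1 or 4.

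\begin{lemma}\label{lem:epoch}
The following hold whenever the loads exist.
\begin{enumerate}
\item[(a)] If $\ell\in\{\ell_2,\ell_5,\ell_6\}$ and $\ell\fr w_m$, then $\ep(\ell)<m$.
\item[(b)] $\rho(\ell_2)\le\ep(\ell_3)$ and $\rho(\ell_6)\le\ep(\ell_8)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Clearly $\rho(\ell)<m$. Let $j:=\ep(\ell_1)$. The load $\ell_1$ reads an update of the controller. Following the sources of updates backwards, we arrive at $e_j$, since no update accepts $\mathit{busy}$. Within this chain, the load of an update is $\ppo$-related to all later stores to $y$ in its thread. Hence $e_j\cb^+\ell_1\ppo\ell_2$. If $m\le j$, then $w_m\fence e_j$, so $w_m\rB\ell_2$, and OBS excludes $\ell_2\fr w_m$. The same argument applies to $\ell_4$ and $\ell_5$. The claim for $\ell_6$ follows by COH.

(b) If $\ell_2$ reads $w_j$, then $b_j\fence w_j\rfe\ell_2\ppo\ell_3$. So OBS excludes $\ell_3\fr b_j$. The same holds for $\ell_6$ and $\ell_8$.
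\qed
\end{proof}

\begin{lemma}\label{lem:onlyo}
Every $\hb$-cycle of a consistent trace passes through $o$.
\end{lemma}
\begin{proof}
Remove $o$ and the initial stores. Now $s_v$ has no predecessor. The store to $f$ and the load of $f$ have no successors except possibly each other, in one direction. The successors of $s_z$ are the load of $f$ and the loads $\ell_7$ that read $1$, and the latter have no successors. So none of these accesses is on a cycle. A cycle can enter and leave any other $\ell_7$ only by $\po$, and can thus bypass it. Only accesses to $y$ and the $x_c$ remain.

By COH and Lemma~\ref{lem:epoch}, the epoch does not decrease along any $\hb$-edge between them. It increases along all edges into $b_j$, and along all edges into $w_j$ except the one from $b_j$. So neither $b_j$ nor $w_j$ is on a cycle. The loads of $x_c$ can then be bypassed as well. What remains is a cycle on the single address $y$, which contradicts COH.
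\qed
\end{proof}

\begin{lemma}\label{lem:reset}
Some instance is not robust iff the machine can reach its target.
\end{lemma}
\begin{proof}
From left to right. Take a consistent trace with a cycle. By Lemma~\ref{lem:onlyo}, the load $o$ exists and $o\fr s_v$. Hence the controller has followed a path to the target. We show that this path is a run of the machine.

Consider the stores to $y$ in coherence order. After writing a request $\mathit{inc}_c$ or $\mathit{dec}_c$, the controller waits for $\mathit{done}$. A store of the clock in this phase would block it forever, since no token accepts a value written by the clock. So each request is directly followed by $\mathit{taken}$, $\mathit{done}$, and $\mathit{idle}$, all in one epoch. A token writes $\mathit{done}$ only after its own $\mathit{taken}$. By induction on the requests, these two stores come from the same token. Thus each decrement of $c$ is served by a token that served an earlier increment of $c$, and different decrements are matched with different increments.

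Take such a token. Its load $\ell_7$ reads $0$, so $\ell_7\fr s_z\sync o$, and hence $\ell_7\prp o$. Let $s$ be the controller's store read by $\ell_1$. If $\ell_2$ and $\ell_6$ had different sources, we would have $\ell_2\rdw\ell_6$ and
\[
o\fr s_v\sync s\rfe\ell_1\ppo\ell_2\ppo\ell_6\ppo\ell_7 .
\]
This gives $o\prp\ell_7$ and violates PROP. So $\rho(\ell_6)=\rho(\ell_2)\le\ep(\ell_3)$ by Lemma~\ref{lem:epoch}(b).

Suppose the controller resets $c$ between the two requests. It then reads a store $e_m$ from a round for $c$, with $\ep(\ell_3)<m\le\ep(\ell_4)$. So $\ell_6\fr w_m$ and $m\le\ep(\ell_6)$, contradicting Lemma~\ref{lem:epoch}(a). Each decrement therefore has its own increment since the last reset, and the counter is positive when it is decremented.

From right to left. Turn a run of the machine into an SC computation. An increment is served by a new token, which executes lines 1--3. A decrement is served by a token created since the last reset of the counter, which executes lines 4--8. The clock executes one round for $c$ just before each reset of $c$, and no other rounds. The observer runs last. In each token, all loads of $x_c$ have the same source. Now let $o$ read the initial store. This preserves COH and creates an $\hb$-cycle through $s_v$, the accesses to $f$, and $o$.

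The only edge against the SC order is $o\fr s_v$. So CAUS holds, and a violation of OBS or PROP must contain a $\rB$-walk ending in $o$. The load of $f$ is related to $o$ by $\ctrl$, but not by $\ppo$. Hence the only such walk is $s_z\sync o$, and OBS holds.

A $\prp$-edge into $o$ thus starts in a store to $z$ or in some $\ell_7$. The stores to $z$ have no $\cb$-predecessors, so they lie on no cycle of ${\co}\cup{\prp}$. No $\ii$-edge enters $\ell_6$, because the earlier loads of $x_c$ have the same source. So the $\cb^+$-predecessors of $\ell_7$ are $\ell_6$, stores of the clock, and initial stores. Neither these nor $\ell_7$ are targets of a $\sync$-edge. Hence no $\prp$-edge enters $\ell_7$, and PROP holds.
\qed
\end{proof}

\begin{theorem}\label{thm:ack}
With atomic updates, parameterized robustness against Power is Ackermann-complete. This holds already for one replicated thread and no fixed threads.
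\end{theorem}
\begin{proof}
Lemma~\ref{lem:ackupper} gives the upper bound, and Lemma~\ref{lem:reset} the lower bound. To remove the fixed threads, replicate them and let each begin with $\mathtt{cas}(q,0,1)$ on its own fresh address $q$. At most one replica of each passes this update. The new accesses lie on no $\hb$-cycle and do not change the relations among the other accesses. Finally, merge all replicated threads into one by an initial non-deterministic choice.
\qed
\end{proof}

\begin{corollary}
The least $n$ for which $\prog(n)$ is not robust has no primitive recursive bound in $|\prog|$. There is no primitive recursive reduction from parameterized robustness against Power to parameterized SC reachability for finite-state threads.
\end{corollary}
\begin{proof}
Robustness of $\prog(n)$ is decidable in space polynomial in $n\cdot|\prog|$ by Theorem~\ref{thm:nf} and Lemma~\ref{lem:monitor}. Parameterized SC reachability is coverability in a Petri net of exponential size, which has elementary complexity~\cite{Rackoff}. A bound or a reduction would thus give a primitive recursive algorithm, contradicting Theorem~\ref{thm:ack}.
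\qed
\end{proof}

\end{document}
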